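\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\bL}{\mathbf L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\rd}{\partial}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title[Global stability for planar electron MHD]{Global stability of the uniform magnetic field\\ in $2\frac12$-dimensional electron MHD without resistivity}
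\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and scattering for the $2\frac12$-dimensional electron magnetohydrodynamics equations, with no resistivity of any kind, for small localized perturbations of every uniform magnetic field whose in-plane component is nonzero. This is a quadratic quasilinear dispersive system in two space dimensions. Its energy estimates lose a derivative, and its solutions decay at the non-integrable rate $t^{-5/6}$, which we show to be optimal.

The slow decay occurs on two caustic lines, which bound the cone of whistler group velocities. The key observation is that the energy flux across each of these lines is a perfect square, and that the derivatives appearing in the two squares factor the Hall term. This yields a local smoothing estimate that compensates for the derivative loss and the slow decay at the same time. It is combined with an exact division lemma for the resonances of whistler waves.
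\end{abstract}
\maketitle

\section{Introduction}
The \emph{electron magnetohydrodynamics} system without resistivity is
\begin{equation}\label{eq:emhd}\tag{E-MHD}
\rd_t\bB+\nabla\times((\nabla\times\bB)\times\bB)=0,\qquad \nabla\cdot\bB=0 .
\end{equation}
It describes a magnetic field carried by the electrons of a plasma, on scales so short that the ions stay at rest. We study its \emph{$2\frac12$-dimensional} solutions $\bB:\R_t\times\R^2_x\to\R^3$, which have three components but do not depend on $x_3$. This is a standard setting for work on current sheets, reconnection and whistler turbulence.

Without resistivity, even local existence depends on the geometry of the field. Jeong and Oh proved that \eqref{eq:emhd} is illposed near the zero field \cite{JO1,JO3}. They also proved that it is locally wellposed on $\R^3$ for nonvanishing, nontrapping perturbations of a nonzero uniform field \cite{JO}, where the dispersion of \emph{whistler waves} recovers a lost derivative. It is natural to ask whether this dispersion controls the solution for all time. In $2\frac12$ dimensions, where dispersion is weaker, Dai \cite{Dai} obtained global solutions near a uniform field after adding resistivity to one of the two scalar equations. We show that no resistivity is needed.

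Let $\Sigma^N$ be the space with norm $\nrm{b}_{H^N(\R^2)}+\nrm{\brk{x}^Nb}_{L^2(\R^2)}$.

\begin{theorem}[Main theorem, simple version]\label{thm:simple}
There are $N$ and $\eps_0>0$ with the following property. Let $\bar\bB\in\R^3$ have in-plane component $\bar\bB'=(\bar\bB_1,\bar\bB_2)\neq0$, and let $b_0:\R^2\to\R^3$ be divergence-free with $\nrm{b_0}_{\Sigma^N}\le\eps_0|\bar\bB'|$. Then \eqref{eq:emhd} has a unique global solution with $\bB(0)=\bar\bB+b_0$. The perturbation $\bB-\bar\bB$ and the current $\nabla\times\bB$ are $O(t^{-5/6})$ in $L^\infty$, and $\bB-\bar\bB$ scatters in $L^2$ to a solution of the linearized equation. The exponent $5/6$ is optimal.
\end{theorem}

Theorem~\ref{thm:main} is the precise version. The in-plane field lines are the integral curves of $(\bB_1,\bB_2)$.

\begin{corollary}[Large data in a strong field]\label{cor:large}
Let $b_0\in\Sigma^N$ be any divergence-free field. If $|\bar\bB'|$ is large enough, the solution with data $\bar\bB+b_0$ is global. Its in-plane component never vanishes, so no $X$-point or magnetic island forms. Every in-plane field line at time $t$ is a graph lying within $O(t^{-2/5})$ of a straight line.
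\end{corollary}

To explain the rate, take $\bar\bB=\be_1$. The linearized equation has the dispersion relations $\pm\omega$, where $\omega(\xi)=\xi_1|\xi|$. The group velocities $\pm\nabla\omega$ fill a double cone around $\be_1$ of half-angle $\arctan\frac1{2\sqrt2}$; see \cite{Storey} and \cite[Lemma~4.1]{JO}. In the plane, the boundary of the cone is the pair of lines
\begin{equation}\label{eq:caustic}
\mathcal C=\{y_+=0\}\cup\{y_-=0\},\qquad y_\pm=y_\pm(x)=x_1\pm2\sqrt2\,x_2 .
\end{equation}
These lines are caustics. Linear waves decay like $t^{-1}$ away from $\mathcal C$, but only like $t^{-5/6}$ on it (cf.\ \cite{HLRRW}).

\begin{remark}[The condition $\bar\bB'\ne0$]
The constant $\bar\bB_3$ does not enter the equations for the perturbation. When $\bar\bB'=0$ they are therefore the equations near the zero field, which are illposed by \cite{JO1}. Theorem~\ref{thm:simple} covers all other uniform fields.
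\end{remark}

\begin{remark}[Scope]
Perturbations independent of $x_3$ do not decay in $\R^3$, so \cite{JO} does not apply to them, and local existence is part of our proof. We have not tried to make $N$ small. The proof uses the scaling symmetry of \eqref{eq:emhd}, and we make no claim about the Hall-MHD system.
\end{remark}

\subsection{Main ideas}
\subsubsection{Basic setup}
Write $\bB=\be_1+b$. The energy identity for a high derivative $Y$ of $b$ contains terms of size $\int|\nabla b||\nabla Y||Y|$. They lose one derivative. Even without that loss, the rate $\eps t^{-5/6}$ would control the energy only up to times $\eps^{-6}$. There is a hypersurface of resonant triples of waves, so a normal form cannot remove the quadratic terms.

\subsubsection{Previous approaches}
In \cite{JO} the derivative is recovered, for short times, by local smoothing. The estimate is proved with multipliers that are monotone along rays, as in \cite{Doi}, and it uses the cone of group velocities to work with slabs perpendicular to the background field. Here such slabs would require control of $\int\sup_{x_2}|\nabla b|\,dx_1$, which grows like $t^{1/6}$.

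The rate $t^{-5/6}$ also occurs for gravity-capillary water waves, where Deng, Ionescu, Pausader and Pusateri \cite{DIPP} overcame it by $L^2$ bounds for Fourier integral operators on the resonant set. For anisotropic dispersion in fluids, global results are known at the rate $t^{-1}$: for the $\beta$-plane equation \cite{PW} and for the rotating Euler equations \cite{GPW,RT}.

We use vector fields \cite{Kl}, normal forms \cite{Sh} and space-time resonances \cite{GMS,GNT}. From \cite{GPW} we take the idea of combining many copies of a commuting vector field with fractional regularity in the remaining angular direction. The factor $k_\eta-k_\sigma$ in the interaction coefficient \eqref{eq:m} is known in wave turbulence \cite{Gal}, and its analogues serve as null conditions in \cite{PW,RT}.

\subsubsection{New ideas in this work}
Set
\begin{equation}\label{eq:good}
\ell_\pm(\xi)=\sqrt2\,\xi_1\pm\xi_2,\qquad \rd_\pm=\sqrt2\,\rd_1\pm\rd_2,\qquad \{F,G\}=\rd_1F\rd_2G-\rd_2F\rd_1G .
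\end{equation}
The energy estimate rests on two identities:
\begin{equation}\label{eq:key}
y_\pm(\nabla\omega(\xi))=\frac{\ell_\pm(\xi)^2}{|\xi|},\qquad
2\sqrt2\,\{F,G\}=\rd_-F\,\rd_+G-\rd_+F\,\rd_-G .
\end{equation}
By the first, a bounded monotone multiplier $W(y_\pm)$ controls $\iint W'(y_\pm)\,|\rd_\pm|\nabla|^{-1/2}Y|^2$. The weight $W'$ only has to be integrable, so it may be large on the caustic. The Hall term consists of Poisson brackets. By the second identity, $\rd_-Y$ is therefore always paired with $\rd_+b$. Now $\rd_+b$ is large only near $\{y_-=0\}$, which is where $\rd_-Y$ is well controlled. The mechanism is a dispersive analogue of Alinhac's ghost weight \cite{Al}, with the caustic in place of the light cone, and it recovers the lost derivative as well.

To prove decay we must differentiate the profile of the solution in the angular direction, which is not a symmetry. We show that all space-time resonances of \eqref{eq:emhd} in the plane are trivial. We then divide the interaction coefficient exactly by the phase and its gradient (Lemma~\ref{lem:div}). The quotients remain bounded at the caustic frequencies and retain the Poisson bracket. As a result, the same energy estimate applies to the angular derivative.

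\subsection{Discussions}
\noindent\textbf{Alfv\'en waves and whistler waves.} For ideal MHD, a uniform field is globally stable because interacting Alfv\'en waves move in opposite directions and separate \cite{BSS}. Whistler waves \cite{Light} that move in the same direction do interact, so that argument is not available.

\smallskip
\noindent\textbf{Mathematical literature.} The theory with resistivity includes \cite{CDL} and, for partial or fractional resistivity in $2\frac12$ dimensions, \cite{Dai,DB,Peng}. Singularity formation without resistivity is studied in \cite{CW}. Decay estimates for three-dimensional phases $\xi_3h(|\xi|)$ are proved in \cite{KY}. We know of no earlier global stability theorem for $2\frac12$-dimensional \eqref{eq:emhd} without dissipation.

\subsection{Structure of the paper}
\textbf{Section~\ref{sec:prelim}} introduces the norms and the bilinear operators. \textbf{Section~\ref{sec:ref}} diagonalizes the system, and \textbf{Section~\ref{sec:res}} analyzes its resonances. \textbf{Section~\ref{sec:main}} states the precise theorem and deduces it from three propositions. These are proved in \textbf{Sections~\ref{sec:multi}} and \textbf{\ref{sec:energy}}.

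\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and conventions}
\begin{itemize}
\item We fix $\gamma=\frac1{100}$, a small absolute constant $\delta>0$, $n=\lceil1/\delta\rceil$, and then a large $N$. Implicit constants may depend on these. In exponents $C\delta$, the constant $C$ is absolute.
\item We take $t\ge0$ and write $T=1+t$. An interval $[t_0,t_1]$ is \emph{short} if $1+t_1\le2(1+t_0)$.
\item $\Lambda=|\nabla|$, $\Omega=x_1\rd_2-x_2\rd_1$ and $S=2t\rd_t+x\cdot\nabla$. For vectors, $\hat\xi=\xi/|\xi|$ and $\eta\times\sigma=\eta_1\sigma_2-\eta_2\sigma_1$.
\item The letters $\ka,\mu$ range over $2^{\mathbb Z}$, and $F_\ka=P_\ka F$ is the homogeneous Littlewood--Paley decomposition, with radial symbols. A function \emph{has frequency $\ka$} if its Fourier support lies in $\{\ka/4\le|\xi|\le4\ka\}$.
\item A \emph{bump at $\ka$} is a Fourier multiplier with symbol $\chi(\xi/\ka)$, where $\chi$ is smooth and supported in a fixed annulus. Estimates for bumps depend on finitely many derivatives of $\chi$.
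\end{itemize}
Since $\ell_+^2+\ell_-^2\simeq|\xi|^2$, there are bumps $\chi_\pm$ at $\ka$ such that every $g$ of frequency $\ka$ satisfies
\begin{equation}\label{eq:ell}
g=\ka^{-1}(\rd_+\chi_+g+\rd_-\chi_-g).
\end{equation}

\subsection{Function spaces}
For $s\ge0$, put $a_\mu=\mu^{\delta-1}+\mu^s$ and
\[
\nrm{F}_{X^s}^2=\sum_\mu a_\mu^2\nrm{F_\mu}_{L^2}^2,\qquad
\nrm{g}_Z=\sum_{j\le4}\nrm{\brk{\Omega}^{\frac12+2\gamma}(x\cdot\nabla)^jg}_{L^2}.
\]
In two dimensions, $\Sigma^N\subset X^N\subset H^N$. The following weights depend on $T$:
\begin{gather*}
L_\ka=\ka T+\ka^{-1},\qquad \varrho_\ka(x)=L_\ka^{-1}\brk{x/L_\ka}^{-1-\gamma},\qquad r_\ka(y)=|y|/L_\ka+(\ka L_\ka)^{-2/3},\\
M^\pm_\ka(x)=\varrho_\ka(x)\big(1+r_\ka(y_\mp)^{-1/4}\big),\qquad
w_\ka(y)=L_\ka^{-1}r_\ka(y)^{-1/2}\brk{y/L_\ka}^{-\frac12-\gamma}.
\end{gather*}
Thus $L_\ka$ is the size of a wave of frequency $\ka$, and $r_\ka$ is the relative distance to a caustic, cut off at the Airy scale. Let
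\[
c_\ka=\min(\ka,\ka^{-1})^\gamma,\qquad e_\ka=\min(\ka^\gamma,\ka^{-2n}),\qquad w=\sum_\ka c_\ka w_\ka .
\]
We measure the decay of a function $U(t)$ by
\begin{equation}\label{eq:P}
\cP(t)=\sup_{\ka,x,\pm}\frac{|\rd_\pm U_\ka(t,x)|}{\ka c_\ka e_\ka M_\ka^\pm(x)}
+\sum_\ka\brk\ka^{10}\Big(T^{\frac56}\nrm{U_\ka(t)}_{L^\infty}+T^{\frac12-\delta}\nrm{U_\ka(t)}_{L^4}\Big).
\end{equation}
The local smoothing norm of a function $g$ of frequency $\mu$ is given by
\[
\ls{g}_\mu^2=\mu^{-1}\sum_\pm\int w(y_\pm)|\rd_\pm g|^2\,dx+T^{-1}\nrm g_{L^2}^2 .
\]
For a time interval $J$, and with $s=0$ in $a_\mu$, we set
\[
\nrm Y_{LE[J]}^2=\sum_\mu a_\mu^2\int_J\ls{Y_\mu}_\mu^2\,dt,\qquad
\nrm F_{LE^*[J]}^2=\sum_\mu a_\mu^2\sup_g\Big|\int_J\brk{F,g}\,dt\Big|^2 ,
\]
where the supremum is over $g$ of frequency $\mu$ with $\int_J\ls g_\mu^2\,dt\le1$.

\subsection{Bilinear operators}
Our unknowns are pairs $F=(F_+,F_-)$. The input frequencies of an interaction are $\eta,\sigma$, and its output frequency is $\xi=\eta+\sigma$. Each carries a sign $\iota_\eta,\iota_\sigma,\iota_\xi$, and we write $k_\eta=\iota_\eta|\eta|$, and so on. For a symbol $q$, which may depend on the signs, define
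\[
\widehat{B_q(F,G)}_{\iota_\xi}(\xi)=\frac1{(2\pi)^2}\sum_{\iota_\eta,\iota_\sigma}\int q(\eta,\sigma)\,\widehat F_{\iota_\eta}(\eta)\,\widehat G_{\iota_\sigma}(\sigma)\,d\eta .
\]
The gradient $\nabla_\eta$ is always taken at fixed $\xi$.

We write $q\in\cS^d$ if $q=\tilde q(\eta,\sigma,\hat\eta,\hat\sigma,\hat\xi)$, where $\tilde q$ is smooth on $(\R^4\setminus0)\times(\mathbb S^1)^3$ and homogeneous of degree $d$ in $(\eta,\sigma)$. For instance, $k_\eta=\iota_\eta\,\eta\cdot\hat\eta\in\cS^1$. By a partition of unity, such symbols can be constructed locally on the compact set
\[
\mathcal M=\text{closure of }\{(\eta,\sigma,\hat\eta,\hat\sigma,\hat\xi):|\eta|^2+|\sigma|^2=1,\ \eta,\sigma,\xi\ne0\}.
\]
The notation $B_{\cS^d}$ stands for $B_q$ with some $q\in\cS^d$.

Let $q\in\cS^d$ and $\lambda=\ka+\ka'$. Cut off $\tilde q$ to $|(\eta,\sigma)|\simeq\lambda$, and expand it in a Fourier series in $(\eta,\sigma)/\lambda$ and the three angles. This \emph{separates variables}: componentwise,
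\begin{equation}\label{eq:sep}
P_\mu B_q(F_\ka,G_{\ka'})=\lambda^d\sum_j\alpha_j\,\chi_j\big(\chi_j'F_\ka\cdot\chi_j''G_{\ka'}\big).
\end{equation}
Here the $\alpha_j$ decrease rapidly, and $\chi_j,\chi_j',\chi_j''$ are bumps at $\mu,\ka,\ka'$ with polynomial bounds in $j$. Without $P_\mu$, the same holds with bounded multipliers $\chi_j$. Hence, for $\frac1p+\frac1{p'}=\frac12$,
\begin{equation}\label{eq:holder}
\nrm{B_q(F,G)}_{L^2}\lesssim\sum_{\ka,\ka'}(\ka+\ka')^d\nrm{F_\ka}_{L^p}\nrm{G_{\ka'}}_{L^{p'}} .
\end{equation}
The same sum with $p=p'=\infty$ bounds $\nrm{P_\mu B_q(F,G)}_{L^\infty}$. If $q\in|\xi|\cS^1$, applying \eqref{eq:holder} to $q/|\xi|$ and to $|\xi|^sq$ bounds $B_q$ in $X^s$ for integers $s\ge0$.

A \emph{null form} is an operator $Q=B_q$ with
\begin{equation}\label{eq:null}
q\in(\eta\times\sigma)\frac{|\xi|}{|\sigma|}\,\cS^0\subset|\xi|\cS^1 .
\end{equation}

\section{Reformulation of \eqref{eq:emhd}}\label{sec:ref}
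\subsection{Diagonalization}
Write $\bB=\be_1+\bar\bB_3\be_3+b$ with $b=(\rd_2\psi,-\rd_1\psi,\phi)$. Then \eqref{eq:emhd} reads
\begin{equation}\label{eq:b}
\rd_tb+\rd_1\nabla\times b+\nabla\times\operatorname{div}(b\otimes b)=0,
\end{equation}
or equivalently
\[
\rd_t\psi+\rd_1\phi=\{\psi,\phi\},\qquad \rd_t\phi+\rd_1\Lambda^2\psi=\{\psi,\Lambda^2\psi\}.
\]
Set $U_\pm=\phi\pm\Lambda\psi$. The unknowns $U$ and $b$ are related by multipliers that are homogeneous of degree zero, and
\[
\rd_tU_\pm\pm\rd_1\Lambda U_\pm=\{\psi,\Lambda^2\psi\}\pm\Lambda\{\psi,\phi\}.
\]
The right-hand side has the symbol $-(\eta\times\sigma)(k_\xi+k_\sigma)/(4k_\eta)$. We symmetrize it and put $(\bL U)_\pm=\mp\rd_1\Lambda U_\pm$. This gives
\begin{equation}\label{eq:U}
(\rd_t-\bL)U=\cN:=B_m(U,U),
\end{equation}
where
\begin{equation}\label{eq:m}
m=\frac{\eta\times\sigma}8\Big(\frac{k_\xi+k_\eta}{k_\sigma}-\frac{k_\xi+k_\sigma}{k_\eta}\Big)
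=\frac{(\eta\times\sigma)(k_\eta-k_\sigma)(k_\xi+k_\eta+k_\sigma)}{8k_\eta k_\sigma}.
\end{equation}
Define the phases
\[
\Phi=k_\eta\eta_1+k_\sigma\sigma_1-k_\xi\xi_1,\qquad \Phi'=k_\eta\eta_2+k_\sigma\sigma_2-k_\xi\xi_2 .
\]

\begin{lemma}[Structure of the symbol]\label{lem:m}
We have
\begin{equation}\label{eq:mstruct}
m\in(\eta\times\sigma)\frac{|\xi|}{|\eta||\sigma|}\cS^1,\qquad
m\in|\xi|(k_\eta-k_\sigma)\cS^0,\qquad
m\Phi'\in(\eta\times\sigma)|\xi|(k_\eta-k_\sigma)\cS^0 .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $(k_\eta-k_\sigma)(k_\xi+k_\eta+k_\sigma)=k_\xi(k_\eta-k_\sigma)+\xi\cdot(\eta-\sigma)$. For the second, note that $(\eta\times\sigma)(k_\xi+k_\eta+k_\sigma)/(|\xi||\eta||\sigma|)$ is a signed sum of $\hat\eta\times\hat\sigma$, $\hat\xi\times\hat\sigma$ and $\hat\eta\times\hat\xi$.

For the third we need $(k_\xi+k_\eta+k_\sigma)\Phi'\in|\xi||\eta||\sigma|\cS^0$. At most one frequency vanishes at a point of $\mathcal M$. Suppose that it is $\eta$. Near that point, Taylor's formula shows that $|\eta|$ divides $\Phi'$ if $\iota_\xi=\iota_\sigma$, and that it divides $k_\xi+k_\eta+k_\sigma$ if $\iota_\xi=-\iota_\sigma$. The other two cases are the same, because both factors are symmetric in $\eta,\sigma,-\xi$.
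\end{proof}

\subsection{Scaling and rotation}
Since $\bL$ and $m$ are homogeneous of degree two, for $j\ge1$ we have
\begin{equation}\label{eq:SU}
(\rd_t-\bL)S^jU=2B_m(U,S^jU)+\sum_{0<i<j}\binom ji B_m(S^iU,S^{j-i}U).
\end{equation}
We introduce the profile $f=e^{-t\bL}U$, which satisfies $Sf=e^{-t\bL}SU$, and we put
\begin{equation}\label{eq:VY}
V=e^{t\bL}(x\cdot\nabla f)=SU-2t\cN,\qquad Y=e^{t\bL}\Omega f .
\end{equation}
The integrand of $\rd_t\widehat f$ is $e^{-it\Phi}m\widehat f(\eta)\widehat f(\sigma)$. Under a simultaneous rotation of the three frequencies, $m$ is invariant and $\Phi$ has derivative $-\Phi'$. Therefore
\begin{equation}\label{eq:Y}
(\rd_t-\bL)Y=2B_m(U,Y)+itB_{m\Phi'}(U,U).
\end{equation}

\section{Analysis of group velocities and resonances}\label{sec:res}
\subsection{The resonant set}
Let $v=\nabla\omega$. A computation gives \eqref{eq:key} and
\begin{equation}\label{eq:hess}
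v(\xi)=\frac{(2\xi_1^2+\xi_2^2,\ \xi_1\xi_2)}{|\xi|},\qquad
\det\nabla^2\omega=\frac{\ell_+\ell_-}{|\xi|^2},\qquad
\rd_{\xi_2}v=\frac{(\xi_2^3,\ \xi_1^3)}{|\xi|^3}\ne0 .
\end{equation}
Note that $\nabla_\eta\Phi=\iota_\eta v(\eta)-\iota_\sigma v(\sigma)\in\cS^1$.

\begin{lemma}[Space-time resonances]\label{lem:res}
Suppose that $(\eta,\sigma)\ne0$, $\nabla_\eta\Phi=0$ and $\Phi=0$. Then $\iota_\eta=\iota_\sigma$. Moreover, either $\xi=0$, or else $\eta=\sigma$ and $\eta_1=0$.
\end{lemma}
\begin{proof}
Since $v_1(\eta)\ge|\eta|$, the signs agree, $\eta$ and $\sigma$ are nonzero, and $v(\eta)=v(\sigma)$. The equation $\Phi=0$ implies
\begin{equation}\label{eq:res}
\big|\eta_1|\eta|+\sigma_1|\sigma|\big|=|\xi_1||\xi| .
\end{equation}
Use the coordinates $(P,Q)=|\eta|^{-1/2}(\eta_1,\eta_2/\sqrt2)$, in which
\[
|\eta|=P^2+2Q^2,\qquad v(\eta)=(2P^2+2Q^2,\sqrt2PQ).
\]
The coordinates of $\sigma$ are then $\pm(P,Q)$ or $\pm(Q,P)$. In the first case $\sigma=\pm\eta$, and if $\sigma=\eta$ then \eqref{eq:res} forces $\eta_1=0$.

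It remains to exclude the second case with $P^2\ne Q^2$. There $|\sigma|=Q^2+2P^2$ and $\eta\cdot\sigma=3\eta_1\sigma_1$. Also
\[
\eta_1^2-\sigma_1^2=(P^2+Q^2)(P^2-Q^2),\qquad
\eta_1^2|\eta|^2-\sigma_1^2|\sigma|^2=(P^2+Q^2)(P^2-Q^2)^3 .
\]
In particular $\xi_1\ne0$. If $\eta_1\sigma_1\ge0$, then $|\xi|>\max(|\eta|,|\sigma|)$, which contradicts \eqref{eq:res}. If $\eta_1\sigma_1<0$, then $PQ\neq0$ and
\[
\Big|\frac{\eta_1|\eta|+\sigma_1|\sigma|}{\xi_1}\Big|
=(P^2-Q^2)^2\frac{|\eta_1|+|\sigma_1|}{|\eta_1||\eta|+|\sigma_1||\sigma|}
\le\frac{(P^2-Q^2)^2}{P^2+Q^2}<|P^2-Q^2|=\big||\eta|-|\sigma|\big|\le|\xi| .
\]
This again contradicts \eqref{eq:res}.
\end{proof}

\begin{lemma}[Division]\label{lem:div}
There are scalar symbols $c,p\in\cS^0$ and a vector symbol $\mathbf a\in\cS^0$ such that
\[
|\xi|(k_\eta-k_\sigma)=\mathbf A\cdot\nabla_\eta\Phi+p\,\Phi,\qquad \mathbf A=c\,(\eta-\sigma)+|\xi|\mathbf a .
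\]
\end{lemma}
\begin{proof}
We work near one point of $\mathcal M$. If $(\nabla_\eta\Phi,\Phi)\ne0$ there, we divide by $|\nabla_\eta\Phi|^2+\Phi^2$ and take $c=0$. Otherwise Lemma~\ref{lem:res} applies. Changing all three signs if necessary, we may assume that $\iota_\eta=\iota_\sigma=+$.

Suppose that $\eta=\sigma$ and $\eta_1=0$ at the point. By \eqref{eq:hess}, $\nabla_\eta\Phi$ is a smooth invertible matrix applied to $\eta-\sigma$. Since $|\eta|-|\sigma|$ is a smooth linear combination of the components of $\eta-\sigma$, we can take $c=p=0$.

Suppose that $\xi=0$ at the point. The left-hand side is then $|\xi|^2$ times a symbol. Put $\zeta=(\eta-\sigma)/2$, so that $\eta=\zeta+\xi/2$ and $-\sigma=\zeta-\xi/2$. As $\omega$ is odd,
\[
\Phi=\xi\cdot v(\zeta)-k_\xi\xi_1+O(|\xi|^3),\qquad \nabla_\eta\Phi=\nabla^2\omega(\zeta)\xi+O(|\xi|^3),
\]
where each remainder is $|\xi|^3$ times a symbol. If $\hat\xi_1=0$ at the point, then $\nabla_\eta\Phi/|\xi|$ is a nonvanishing symbol by \eqref{eq:hess}. We can again take $c=p=0$. If $\hat\xi_1\ne0$, Euler's identity $\nabla^2\omega(\zeta)\zeta=v(\zeta)$ gives
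\[
\zeta\cdot\nabla_\eta\Phi-\Phi=|\xi|^2\big(\iota_\xi\hat\xi_1+O(|\xi|)\big).
\]
The last factor does not vanish, so we can take $\mathbf a=0$.
\end{proof}

\subsection{Normal forms}
\begin{proposition}\label{prop:nf}
Let $b\in L^\infty_t\Sigma^N$ solve \eqref{eq:b}. There are quadratic expressions $H_0=B_{\cS^0}(U,U)$ and $H_1=B_{|\xi|\cS^1}(U,U)$, and a null form $Q$, such that
\begin{align}
(\rd_t-\bL)(U-H_0)&=t^{-1}\sum_{G\in\{U,V,Y\}}B_{\cS^1}(U,\Lambda^{-1}G)+B_{\cS^0}(U,\cN),\label{eq:nf0}\\
(\rd_t-\bL)(Y-tH_1)&=2B_m(U,Y)+Q(U,Y)+\sum_{G\in\{U,V,t\cN\}}B_{|\xi|\cS^1}(U,G).\label{eq:nf1}
\end{align}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:m} and \ref{lem:div}, both $m$ and $m\Phi'$ have the form $q\mathbf A\cdot\nabla_\eta\Phi+qp\,\Phi$. For $m$ we have $q\in\cS^0$, and for $m\Phi'$ we have $q\in(\eta\times\sigma)\cS^0$. We insert this in \eqref{eq:U} and \eqref{eq:Y}. The identity
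\[
(\rd_t-\bL)B_{qp}(U,U)=-iB_{qp\Phi}(U,U)+B_{qp}(\cN,U)+B_{qp}(U,\cN)
\]
produces $H_0$, $H_1$ and the terms containing $\cN$.

In the other part we use $te^{-it\Phi}\nabla_\eta\Phi=i\nabla_\eta e^{-it\Phi}$ and integrate by parts. There are no boundary terms, since the integrand is locally bounded and its gradient is locally $O(|\eta|^{-1}+|\sigma|^{-1})$. When the derivative falls on a profile, we may assume by symmetry that it falls on the second one. Then
\[
\mathbf A\cdot\nabla\widehat f(\sigma)=|\sigma|^{-1}\Big((\mathbf A\cdot\hat\sigma)\,\sigma\cdot\nabla\widehat f(\sigma)+(\hat\sigma\times\mathbf A)\,\widehat{\Omega f}(\sigma)\Big).
\]
The radial term gives $G=V$ and $G=U$, and the angular term gives $G=Y$. When the derivative falls on the symbol, we use $\nabla_\eta\cS^1\subset|\eta|^{-1}\cS^1+|\sigma|^{-1}\cS^1$. This proves \eqref{eq:nf0}.

For \eqref{eq:nf1}, note that $(\eta\times\sigma)/|\sigma|$, $(\eta\times\sigma)/|\eta|$ and $\nabla_\eta(\eta\times\xi)$ all lie in $|\xi|\cS^0$. Finally,
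\[
\hat\sigma\times\mathbf A=c\,\hat\sigma\times\xi+|\xi|\,\hat\sigma\times\mathbf a\in|\xi|\cS^0,
\]
so the angular term is a null form.
\end{proof}

\section{Precise formulation and proof of the main theorem}\label{sec:main}
\subsection{Precise formulation}
\begin{theorem}[Main theorem]\label{thm:main}
There are $N$, $\eps_0>0$ and $C$ such that the following holds. Let $b_0\in\Sigma^N$ be divergence-free, with $\eps=\nrm{b_0}_{\Sigma^N}\le\eps_0$.
\begin{enumerate}
\item {\bf Existence and uniqueness.} Equation \eqref{eq:b} has a unique solution $b\in L^\infty_{\mathrm{loc}}([0,\infty);\Sigma^N)$ with $b(0)=b_0$. It satisfies $\nrm{b(t)}_{H^N}\le C\eps T^{C\eps}$ and $\nrm{b(t)}_{H^{N/2}}\le C\eps$.
\item {\bf Decay.} We have
\[
\nrm{b(t)}_{W^{10,\infty}}\le C\eps T^{-5/6},\qquad |\nabla b(t,x)|\le C\eps\big(T^{-1}+T^{-3/4}\operatorname{dist}(x,\mathcal C)^{-1/4}\big).
\]
\item {\bf Scattering.} There is a solution $b_{\rm lin}$ of $\rd_tb_{\rm lin}+\rd_1\nabla\times b_{\rm lin}=0$ with $\nrm{b(t)-b_{\rm lin}(t)}_{L^2}\le C\eps^2T^{-3/5}$.
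\item {\bf Optimality.} Let $g$ be divergence-free with $\nrm g_{\Sigma^N}=1$, and suppose that $\widehat g$ does not vanish identically on $\{\xi_2^2=2\xi_1^2\}$. If $b_0=\eps g$ and $\eps$ is small depending on $g$, then $\liminf_{t\to\infty}t^{5/6}\nrm{b(t)}_{L^\infty}>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:simple} follows by a rotation of the plane and the symmetry $\bB\mapsto\lambda\bB(\lambda t,x)$.

\subsection{Dispersive and energy estimates}
The next three results are proved in Sections~\ref{sec:multi} and \ref{sec:energy}.

\begin{proposition}[Dispersive estimates]\label{prop:disp}
Let $g$ have frequency $\ka$, and let $t\ge1$. Then
\begin{align}
|\rd_\pm e^{t\bL}g(x)|&\lesssim\ka M_\ka^\pm(x)\nrm g_Z,\label{eq:disp}\\
\nrm{e^{t\bL}g}_{L^\infty}&\lesssim t^{-1/2}\log(2+\ka^2t)\big(\nrm g_{L^2}+\nrm{x\cdot\nabla g}_{L^2}\big).\label{eq:KS}
\end{align}
\end{proposition}

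\begin{proposition}[Energy and local smoothing]\label{prop:energy}
Fix a null form $Q$. There are $c,C,C_*>0$ such that the following holds. Let $J=[t_0,t_1]$ be short, assume that $\cP\le2\eps_1$ on $J$, and let $C_*\eps_1\le\vartheta\le1/C_*$.
\begin{enumerate}
\item If $U\in L^\infty(J;X^N)$ solves $(\rd_t-\bL+\nu\Delta^2)U=B_m(U,U)$ with $\nu\ge0$, then
\[
\nrm{U(t_1)}_{X^N}\le(1+C\vartheta)\nrm{U(t_0)}_{X^N}.
\]
\item If $G\in C(J;X^3)$ solves $(\rd_t-\bL)G=2B_m(U,G)+Q(U,G)+F+F'$, then
\begin{equation}\label{eq:energy}
\nrm{G(t_1)}_{X^0}^2+c\vartheta\nrm G_{LE[J]}^2\le(1+C\vartheta)\nrm{G(t_0)}_{X^0}^2+\frac C\vartheta\nrm F_{LE^*[J]}^2+C\int_J\nrm{F'}_{X^0}\nrm G_{X^0}\,dt .
\end{equation}
A solution $G=U$ as in (1) also satisfies \eqref{eq:energy} with $F=F'=0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Bounds for the commutator terms]\label{prop:tame}
Let $[t_0,t_1]$ be short, and assume that $\cP\le2\eps_1$ on $[t_0/2,t_1]$. For $0<i<j\le n$,
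\[
\nrm{B_m(S^iU,S^{j-i}U)}_{LE^*[t_0,t_1]}\lesssim\eps_1\sum_{l\le n}\nrm{S^lU}_{LE[t_0/2,t_1]} .
\]
\end{proposition}

\subsection{Proof of the main theorem}
Put $\eps_1=C_0\eps$, where $C_0$ is large, and take $\eps$ so small that $\eps_1^2\le\eps$. In Steps 0--5, implicit constants do not depend on $C_0$. We take $\vartheta$ to be a large fixed multiple of $\eps_1$, and we iterate estimates over the short intervals $[2^l-1,2^{l+1}-1]$.

\step{Step 0: Local solutions and the bootstrap}
Let $\beta=b-b'$ be the difference of two solutions. Then
\[
\rd_t\beta+\nabla\times((\nabla\times\beta)\times\bB)+\nabla\times((\nabla\times b')\times\beta)=0 .
\]
The middle term is orthogonal to $\beta$, so $\frac d{dt}\nrm\beta_{L^2}^2\lesssim\nrm{\nabla^2b'}_{L^\infty}\nrm\beta_{L^2}^2$. This proves uniqueness.

The energy density $\frac12|b|^2$ has flux $((\nabla\times b)\times\bB)\times b$. As long as $\bB$ is bounded, interpolation therefore gives
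\begin{equation}\label{eq:weight}
\frac d{dt}\nrm{\brk x^Nb}_{L^2}\lesssim\nrm{\brk x^{N-1}\nabla b}_{L^2}\lesssim\nrm{\brk x^Nb}_{L^2}^{1-1/N}\nrm b_{H^N}^{1/N}.
\end{equation}
By the kernel bounds for $P_\ka$, we have $\cP(t)\le C(t)\nrm{b(t)}_{\Sigma^{N-4}}$ with $C(t)$ locally bounded. The logarithms of the weights in \eqref{eq:P} are uniformly Lipschitz in $t$. Hence $\cP$ is continuous along solutions.

Suppose that $b(t_0)\in\Sigma^N$ and $\cP(t_0)\le\eps_1$. Add $\nu\Delta^2b$ to the left side of \eqref{eq:b}, with $0<\nu\le1$. The equation becomes semilinear parabolic, and it is locally solvable in $\Sigma^N$ by contraction. Let $K$ be a large multiple of $\nrm{b(t_0)}_{\Sigma^N}$. While $\nrm b_{\Sigma^N}\le K$, the derivative $\rd_tb$ is bounded in $\Sigma^{N-4}$. So $\cP\le2\eps_1$ for a time that is independent of $\nu$. The new term adds at most $C\nrm{\brk x^Nb}_{L^2}$ to \eqref{eq:weight}. After shortening the time, Proposition~\ref{prop:energy}(1) and \eqref{eq:weight} give $\nrm b_{\Sigma^N}\le K/2$. The approximate solutions thus exist on a common interval. As $\Sigma^N\subset\Sigma^{N-1}$ is compact, a subsequence converges to a solution of \eqref{eq:b} in $L^\infty_t\Sigma^N$.

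We have $\cP(0)\lesssim\eps$. To prove global existence it now suffices to assume that
\begin{equation}\label{eq:boot}
\cP\le\eps_1\quad\text{on }[0,t_*],
\end{equation}
and to prove on $[0,t_*]$ the bound $\cP\lesssim\eps$ and a polynomial bound for $\nrm b_{\Sigma^N}$. The functions $S^jU$ with $j\le n$, $V$, $Y$ and $H_1$ all lie in $C_tX^3$, so Proposition~\ref{prop:energy} may be applied to them.

\step{Step 1: Derivatives and the scaling field}
Proposition~\ref{prop:energy}(1) and \eqref{eq:weight} give
\begin{equation}\label{eq:HN}
\nrm U_{X^N}\lesssim\eps T^{C\vartheta}\le\eps T^\delta,\qquad \nrm{\brk x^Nb}_{L^2}\lesssim\eps T^{N+\delta}.
\end{equation}
Let $E_l$ be the value of $\sum_{j\le n}\nrm{S^jU}_{X^0}^2$ at the right end of the $l$-th interval, where the last interval may end at any time up to $t_*$. Let $D_l$ be the sum of the squared $LE$ norms on that interval. We set $D_{-1}=0$ and let $E_{-1}\lesssim\eps^2$ be the initial value. By \eqref{eq:SU} and Propositions~\ref{prop:energy} and \ref{prop:tame},
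\[
E_l+c\vartheta D_l\le(1+C\vartheta)E_{l-1}+C\vartheta^{-1}\eps_1^2(D_l+D_{l-1}).
\]
Since $\vartheta/\eps_1$ is large, $E_l+\frac c2\vartheta D_l$ grows by at most a factor $1+C\vartheta$ from one interval to the next. Thus
\begin{equation}\label{eq:Sn}
\sum_{j\le n}\nrm{S^jU}_{X^0}\lesssim\eps T^\delta .
\end{equation}
By \eqref{eq:HN} and interpolation, $SU$ and $Y$ are $O(\eps T^2)$ in $H^{N-2}$. Splitting at frequency $T^\delta$, we get
\begin{equation}\label{eq:high}
\nrm G_{X^3}\lesssim T^{3\delta}\nrm G_{X^0}+\eps,\qquad G\in\{SU,Y\}.
\end{equation}
The $L^4$ bound in \eqref{eq:boot}, together with \eqref{eq:holder} and \eqref{eq:VY}, yields
\begin{equation}\label{eq:quad}
\nrm\cN_{X^3}+\nrm{H_1}_{X^3}+\nrm{H_0}_{L^2}\lesssim\eps_1^2T^{-1+2\delta},\qquad \nrm V_{X^3}\lesssim\eps T^{C\delta}.
\end{equation}

\step{Step 2: The angular derivative}
By \eqref{eq:nf1}, the function $G=Y-tH_1$ solves the equation in Proposition~\ref{prop:energy}(2) with $F=0$. The term $F'$ is a sum of expressions $B_{|\xi|\cS^1}(U,G')$ with $G'\in\{U,V,t\cN,tH_1\}$. We place $U$ in $L^\infty$ and use \eqref{eq:quad} to get $\nrm{F'}_{X^0}\lesssim\eps T^{-5/6+C\delta}$. On each short interval, \eqref{eq:energy} implies
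\[
\sup_J\nrm G_{X^0}\le(1+C\vartheta)\nrm{G(t_0)}_{X^0}+C\int_J\nrm{F'}_{X^0}\,dt .
\]
Iterating this and using \eqref{eq:high}, we obtain
\begin{equation}\label{eq:Ybound}
\nrm Y_{X^3}\lesssim\eps T^{\frac16+C\delta}.
\end{equation}

\step{Step 3: Convergence of the profile}
In \eqref{eq:nf0}, split $\Lambda^{-1}G$ at frequency $T^{-2}$. Its two parts obey
\[
\sum_{\ka\ge T^{-2}}\brk\ka\nrm{\Lambda^{-1}G_\ka}_{L^2}\lesssim T^{2\delta}\nrm G_{X^3},\qquad
\sum_{\ka<T^{-2}}\nrm{\Lambda^{-1}G_\ka}_{L^\infty}\lesssim T^{-1}\nrm G_{X^0}.
\]
We place $U$ in $L^\infty$ for the first part and in $L^2$ for the second. For $t\ge\frac12$ this gives
\begin{equation}\label{eq:dt}
\nrm{\rd_t(f-e^{-t\bL}H_0)}_{L^2}\lesssim\eps_1^2T^{-\frac53+C\delta}.
\end{equation}
Combining this with \eqref{eq:quad}, which also covers $t\le\frac12$, we find
\begin{equation}\label{eq:cauchy}
\nrm{f(t')-f(t)}_{L^2}\lesssim\eps_1^2T^{-\frac23+C\delta},\qquad t\le t'\le t_* .
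\end{equation}

\step{Step 4: Averaged profiles}
The bound \eqref{eq:Sn} does not give radial regularity at a fixed time, because $S$ contains $t\rd_t$. We therefore average in time. Fix $\chi\in C_c^\infty(\frac12,1)$ with integral one. For dyadic $R$ with $1\le R\le t_*$, put
\[
\bar f_R=\int\chi(s)f(Rs)\,ds .
\]
Write $x\cdot\nabla=S-2t\rd_t$ and integrate by parts in time. Then \eqref{eq:Sn} gives
\begin{equation}\label{eq:radial}
\nrm{(x\cdot\nabla)^j\bar f_R}_{L^2}\lesssim\eps R^\delta,\qquad j\le n.
\end{equation}
Let $g=P_\ka(\bar f_{2R}-\bar f_R)$. The geometric mean of \eqref{eq:cauchy} and \eqref{eq:HN} bounds $g$, and \eqref{eq:Ybound} bounds $\Omega g$:
\[
\nrm g_{L^2}\lesssim\eps R^{-\frac13+C\delta}\min(\ka^{1-\delta},\ka^{-N})^{\frac12},\qquad
\nrm{\brk\Omega g}_{L^2}\lesssim\eps R^{\frac16+C\delta}\min(\ka^{1-\delta},1).
\]
The operators $\Omega$ and $x\cdot\nabla+1$ are skew-adjoint and commute. By the spectral theorem and H\"older's inequality, with $\frac12+2\gamma=0.52$,
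\begin{equation}\label{eq:interp}
\nrm g_Z\lesssim\nrm g_{L^2}^{0.48-\frac4n}\nrm{\brk\Omega g}_{L^2}^{0.52}\Big(\sum_{j\le n}\nrm{(x\cdot\nabla)^jg}_{L^2}\Big)^{\frac4n}
\lesssim\eps R^{-\frac1{20}}\min(\ka^{\frac34},\ka^{-\frac N5}).
\end{equation}
The last bound holds also for $P_\ka\bar f_1$, by the $\Sigma^N$ bound on $[0,1]$. Summing over $R$,
\begin{equation}\label{eq:Z}
\nrm{P_\ka\bar f_R}_Z\lesssim\eps\min(\ka^{\frac34},\ka^{-\frac N5}).
\end{equation}

\step{Step 5: Recovery of the decay}
For $t\le2$, the bound $\cP\lesssim\eps$ follows from \eqref{eq:HN}. Let $t\ge2$, and choose a dyadic $R$ with $R\le t<2R$. We decompose
\begin{equation}\label{eq:split}
U=e^{t\bL}\bar f_R+U',\qquad U'=e^{t\bL}h+H_0,\qquad h=f-\bar f_R-e^{-t\bL}H_0 .
\end{equation}
Since $L_\ka\ge\ka T$, we have
\[
\nrm{M_\ka^\pm}_{L^\infty}\lesssim\ka^{-2/3}T^{-5/6},\qquad \nrm{M_\ka^\pm}_{L^4}\lesssim(\ka T)^{-1/2}\log(2+\ka^2T).
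\]
By \eqref{eq:disp}, \eqref{eq:ell} and \eqref{eq:Z}, the wave $e^{t\bL}\bar f_R$ therefore contributes $O(\eps)$ to $\cP(t)$.

To estimate $U'$, consider the $L^2$-valued function $s\mapsto(f-\bar f_R)(e^{2s}t,e^s\,\cdot)$ on $[-\frac12\log2,0]$. It is $O(\eps T^{-2/3+C\delta})$ by \eqref{eq:cauchy}. Its $n$-th derivative is $O(\eps T^\delta)$ by \eqref{eq:Sn} and \eqref{eq:radial}. The Landau--Kolmogorov inequality and $1/n\le\delta$ then give
\[
\nrm{S(f-\bar f_R)(t)}_{L^2}\lesssim\eps T^{-2/3+C\delta}.
\]
By \eqref{eq:holder} we also have $\nrm{SH_0}_{L^2}\lesssim\eps T^{-5/6+C\delta}$ and $\nrm{P_\ka H_0}_{L^\infty}\lesssim\eps T^{-5/3}$. Now $x\cdot\nabla h=Sh-2t\rd_th$. So \eqref{eq:dt} shows that $h$ and $x\cdot\nabla h$ are $O(\eps T^{-2/3+C\delta})$ in $L^2$. By \eqref{eq:KS},
\begin{equation}\label{eq:rem}
\nrm{U'_\ka}_{L^\infty}\lesssim\eps T^{-\frac76+C\delta},\qquad\nrm{U_\ka'}_{L^2}\lesssim\eps T^{-\frac23+C\delta}\qquad(\ka\le T).
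\end{equation}
We distinguish four regions. Put $\ka_*=T^{\gamma/(3n)}$ and $d=(T+\ka^{-1})^{1+\gamma}$.
\begin{itemize}
\item Suppose that $T^{-1}\le\ka\le\ka_*$ and $|x|\le d$. Then $c_\ka e_\ka\varrho_\ka\gtrsim T^{-1.05}$, and \eqref{eq:rem} suffices.
\item Suppose that $\ka<T^{-1}$ and $|x|\le d$. Then $c_\ka e_\ka\varrho_\ka\gtrsim\ka^{1.05}$, while Bernstein's inequality and \eqref{eq:HN} give $|U_\ka|\lesssim\eps\ka^{2-2\delta}$.
\item Suppose that $\ka>\ka_*$ and $|x|\le d$. Then $c_\ka e_\ka\varrho_\ka\gtrsim\ka^{-3n}T^{-2}$, while $|U_\ka|\lesssim\eps\ka^{1-N}T^\delta$.
\item Suppose that $|x|>d$. Then $c_\ka e_\ka\varrho_\ka\gtrsim\brk\ka^{-3n}|x|^{-3}$. By \eqref{eq:HN}, the $L^2$ norm of $b$ outside the ball of radius $|x|/2$ is $O(\eps|x|^{-\gamma N/2})$. Interpolation with the $H^N$ bound and the rapid decay of the kernel of $P_\ka$ give $|\rd_\pm U_\ka(x)|\lesssim\eps\ka\brk\ka^{-3n}|x|^{-3}$.
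\end{itemize}
In the first three regions we also use $\nrm{\rd_\pm g}_{L^\infty}\lesssim\ka\nrm g_{L^\infty}$ for $g$ of frequency $\ka$. For large $N$, the supremum in \eqref{eq:P} is thus $O(\eps)$. So is the sum in \eqref{eq:P}: we use \eqref{eq:rem} for $T^{-1}\le\ka\le\ka_*$, and Bernstein's inequality with \eqref{eq:HN} for the other $\ka$.

This closes the bootstrap, and we now fix $C_0$. Part (3) follows from \eqref{eq:cauchy}. Part (1) follows from \eqref{eq:HN}; for the $H^{N/2}$ bound, interpolate \eqref{eq:HN} with \eqref{eq:cauchy} on dyadic time intervals and sum. Part (2) follows from $\cP\lesssim\eps$, because
\[
\ka M_\ka^\pm\lesssim T^{-1}+\ka^{1/4}T^{-3/4}|y_\mp|^{-1/4}.
\]

\step{Step 6: Optimality}
Choose a sign $\iota$ and a frequency $\xi_*\ne0$ such that $\ell_+(\xi_*)\ell_-(\xi_*)=0$ and $\widehat U_\iota(0,\xi_*)\ne0$. Let $\chi$ be a bump supported near $\xi_*$ and equal to one there. Then $\nrm{\chi U_\iota}_{L^\infty}\lesssim\nrm b_{L^\infty}$. By Remark~\ref{rem:airy}, the free wave $\chi(e^{t\bL}U(0))_\iota$ has size at least $c_g\eps t^{-5/6}$ at $x=\iota tv(\xi_*)$ for large $t$.

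The bound \eqref{eq:cauchy} is quadratic in $\eps$. Keeping this gain in \eqref{eq:interp} gives $\nrm{\chi(\bar f_R-f(0))}_Z\lesssim\eps^{6/5}$. By \eqref{eq:split} and \eqref{eq:rem}, the function $\chi U_\iota$ differs from the free wave by $O(\eps^{6/5}t^{-5/6}+\eps t^{-1})$. This proves (4). \qed

\begin{proof}[Proof of Corollary~\ref{cor:large}]
We normalize as in Theorem~\ref{thm:main}, so that $|\nabla\psi|<\frac12$. The in-plane field lines are the level sets of $x_2+\psi$, and these are graphs over the $x_1$-axis. By \eqref{eq:HN} and $\cP\lesssim\eps$, we may fix the additive constant in $\psi$ so that
\[
\nrm\psi_{L^\infty}\lesssim\sum_\ka\ka^{-1}\nrm{U_\ka}_{L^\infty}\lesssim\eps\sum_\ka\min(\ka^{1-\delta}T^\delta,\ka^{-1}T^{-5/6})\lesssim\eps T^{-2/5}.\qedhere
\]
\end{proof}

\section{Linear and multilinear estimates}\label{sec:multi}
\subsection{Dispersive estimates}
We use van der Corput's lemma and the method of stationary phase \cite[Ch.~VIII]{Stein}.

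\begin{proof}[Proof of Proposition~\ref{prop:disp}]
By the reflection $x\mapsto-x$, it suffices to treat the component $+$. By scaling we may take $\ka=1$, provided that we allow all $t\ge0$. Then $L_1\simeq1+t$. Write $\xi=\rho\be_\theta$, where $\be_\theta=(\cos\theta,\sin\theta)$. For an amplitude $\chi$ supported in $\rho\simeq1$, let
\[
I(\theta)=\int e^{i(\rho\,x\cdot\be_\theta-t\rho^2\cos\theta)}\chi(\rho)\,d\rho .
\]
We apply the first derivative test when $|x\cdot\be_\theta|\gg t|\cos\theta|$, and the second derivative test otherwise. This gives
\begin{equation}\label{eq:I}
|I(\theta)|\lesssim\big(1+|x\cdot\be_\theta|+t|\cos\theta|\big)^{-1/2}\nrm\chi_{H^1}.
\end{equation}
Taking $\chi=\rho\,\widehat g(\rho\be_\theta)$ and applying Cauchy--Schwarz in $\theta$ proves \eqref{eq:KS}.

For \eqref{eq:disp}, we expand $\widehat g$ in a Fourier series in $\rho$. This reduces the problem to bounding
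\[
\int\ell_\pm(\be_\theta)G(\theta)I(\theta)\,d\theta,\qquad\text{where }\nrm\chi_{C^3}\le1\text{ and }\nrm G_{H^{1/2+2\gamma}}\le1 .
\]
Write $G=\sum_lG_le^{il\theta}$, so that $\sum|G_l|\lesssim1$. Put $A=1+t+|x|$. We may assume that $A$ is large.

\step{Step 1: Away from the caustic}
By \eqref{eq:I}, $\nrm I_{L^2}^2\lesssim A^{-1}\log A$. By Cauchy--Schwarz, the modes $|l|\ge cA$ contribute $O(A^{-1-\gamma})$, which is $O(\varrho_1(x))$. Each remaining mode is a two-dimensional oscillatory integral with phase $x\cdot\xi-t\omega(\xi)+l\theta$.

If $|x|\gg1+t$, the gradient of this phase has size $|x|$, and two integrations by parts give $O(|x|^{-2})$. So assume that $|x|\lesssim t$ and $|l|\le ct$. Outside small neighborhoods of the four directions where $\ell_+\ell_-=0$, the Hessian of $\omega-l\theta/t$ is nondegenerate by \eqref{eq:hess}. Stationary phase bounds this part by $O(t^{-1})$.

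\step{Step 2: Near a caustic direction}
Let $\theta_*$ be a zero of $\ell_\iota(\be_\theta)$, where $\iota\in\{+,-\}$, so that $\tan^2\theta_*=2$. For $\theta$ near $\theta_*$, stationary phase in $\rho$ gives
\[
I(\theta)=t^{-1/2}\alpha(\theta)e^{i\varphi(\theta)}+O(t^{-1}),\qquad \varphi(\theta)=\frac{(x\cdot\be_\theta)^2}{4t\cos\theta}.
\]
The amplitude $\alpha$ is bounded in $C^1$. It is supported where $\rho_*=x\cdot\be_\theta/(2t\cos\theta)\simeq1$, and there $|\varphi|\simeq t$. With $z=\varphi'/\varphi$, differentiation gives
\begin{equation}\label{eq:phi}
\frac{\varphi''}\varphi=\frac{\tan^2\theta-2}2+z\tan\theta+\frac{z^2}2,\qquad |x-tv(\rho_*\be_\theta)|=\frac{|\varphi'|}{\rho_*}.
\end{equation}
Let $\beta_0=\max(t^{-1/3},c(|y_\iota|/t)^{1/2})$. We decompose the integral smoothly into an inner piece $|\theta-\theta_*|\lesssim\beta_0$ and dyadic pieces $|\theta-\theta_*|\simeq\beta>\beta_0$. We claim that the piece at scale $\beta\ge\beta_0$ is
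\begin{equation}\label{eq:piece}
O\big(t^{-1}\beta^{-1/2}\sup|\ell_\pm(\be_\theta)|\big),
\end{equation}
where the supremum is over the piece.

The modes $|l|\ge c\beta^2t$ have $L^2$ norm $O((\beta^2t)^{-1/2})$. For them, \eqref{eq:piece} follows from Cauchy--Schwarz. We treat the other modes one at a time. Since $\varphi$ is a rational trigonometric function of fixed degree, each piece splits into boundedly many intervals on which one of the derivative tests applies.

On a dyadic piece, the first identity in \eqref{eq:phi} gives $|\varphi'+l|+|\varphi''|\gtrsim\beta t$. The integral in $\theta$ is then $O((\beta t)^{-1/2})$. If $\beta_0=t^{-1/3}$, we bound the inner piece by its length, which is $(\beta_0t)^{-1/2}$. Otherwise, \eqref{eq:key} and the second identity in \eqref{eq:phi} give $|y_\iota|\lesssim\beta_0^2t+|\varphi'|$ on the inner piece. As $c$ is small, $|\varphi'+l|\gtrsim\beta_0^2t\ge(\beta_0t)^{1/2}$, and the first derivative test applies. This proves \eqref{eq:piece}.

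If $\iota=\pm$, then $|\ell_\pm|\lesssim\beta$, and the pieces sum to $O(t^{-1})$. If $\iota=\mp$, they sum to $O(t^{-1}\beta_0^{-1/2})$, which is $O(M_1^\pm(x))$.
\end{proof}

\begin{remark}\label{rem:airy}
Let $x=tv(\xi_*)$, where $\xi_*$ has direction $\theta_*$. Then $\varphi/t$ does not depend on $t$. By \eqref{eq:phi}, at $\theta_*$ we have $\varphi'=\varphi''=0$ and $\varphi'''=3\varphi\tan\theta_*\ne0$. Suppose that $\widehat g\in C^4$ is supported close to $\xi_*$. The asymptotics at a cubic stationary point then show that $t^{5/6}|e^{-t\rd_1\Lambda}g(x)|$ converges to a nonzero multiple of $|\widehat g(\xi_*)|$.
\end{remark}

\subsection{Properties of the weights}
Since $r_\ka\ge(\ka L_\ka)^{-2/3}$, we have $|w_\ka'|\lesssim\ka/L_\ka\le T^{-1}$. Also $\nrm{w_\ka}_{L^1}\lesssim1$. Therefore
\begin{equation}\label{eq:w}
\nrm w_{L^1}\lesssim1,\qquad\nrm{w'}_{L^\infty}\lesssim T^{-1},\qquad\nrm w_{L^\infty}\lesssim T^{-1/2},
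\end{equation}
where the third bound follows from the first two. From $|y_\pm|\le3|x|$ and $r_\ka(y)\lesssim\brk{y/L_\ka}$ we get
\begin{equation}\label{eq:wM}
\varrho_\ka\lesssim w_\ka(y_\pm),\qquad (M_\ka^\pm)^2\lesssim\varrho_\ka w_\ka(y_\mp),\qquad M_\ka^\pm\lesssim(\ka L_\ka)^{1/6}\varrho_\ka .
\end{equation}
A translation by $z$ changes $\varrho_\ka$ and $M_\ka^\pm$ by at most a factor $C\brk{\ka z}^2$. A change of $T$, or a dilation of $x$, by a bounded factor changes all the weights by bounded factors. In particular, if $\cP\le2\eps_1$ and $\chi$ is a bump at $\ka$, then
\begin{equation}\label{eq:Upt}
|\rd_\pm\chi U_\ka|\lesssim\eps_1\ka e_\ka(c_\ka\varrho_\ka)^{1/2}w(y_\mp)^{1/2},\qquad
|\chi U_\ka|\lesssim\eps_1e_\ka(\ka L_\ka)^{1/6}c_\ka\varrho_\ka .
\end{equation}

\begin{lemma}\label{lem:ls}
Let $g$ have frequency $\mu$, let $\chi$ be a bump at $\mu$, and let $h$ satisfy $|h|\lesssim1$ and $|\nabla h|\lesssim T^{-1/2}$. Then, for every $\ka$,
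\begin{equation}\label{eq:ls}
\ls{\chi g}_\mu+\ls{P_\mu(hg)}_\mu\lesssim\ls g_\mu,\qquad
\nrm{(c_\ka\varrho_\ka)^{1/2}g}_{L^2}\lesssim(\ka+\mu)^{-1/2}\ls g_\mu .
\end{equation}
\end{lemma}
\begin{proof}
The kernel of $\chi$ is concentrated at scale $\mu^{-1}$. By the Lipschitz bound in \eqref{eq:w}, every $G\in L^2$ satisfies
\begin{equation}\label{eq:bumpw}
\int w(y_\pm)|\chi G|^2\lesssim\int w(y_\pm)|G|^2+(\mu T)^{-1}\nrm G_{L^2}^2 .
\end{equation}
Taking $G=\rd_\pm g$ bounds $\ls{\chi g}_\mu$.

If $\mu\le T^{-1/2}$, then $\ls g_\mu\simeq T^{-1/2}\nrm g_{L^2}$ by \eqref{eq:w}, and the bound for $P_\mu(hg)$ is clear. Otherwise we apply \eqref{eq:bumpw} to $h\rd_\pm g$. The term $g\rd_\pm h$ contributes at most $C\mu^{-1}T^{-3/2}\nrm g_{L^2}^2\lesssim\ls g_\mu^2$.

The last estimate holds with the factor $\mu^{-1/2}$ by \eqref{eq:ell} and $c_\ka\varrho_\ka\lesssim w(y_\pm)$. It holds with the factor $\ka^{-1/2}$ because $\varrho_\ka\le(\ka T)^{-1}$.
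\end{proof}

\subsection{Core product estimates}
\begin{lemma}[Null form estimate]\label{lem:tri}
Assume that $\cP(t)\le2\eps_1$. Let $g$ and $g'$ have frequencies $\mu$ and $\mu'$. Let $q\in\cS^0$, or more generally let $q$ satisfy \eqref{eq:sep} with $d=0$. Then
\[
|\brk{B_{(\eta\times\sigma)q}(U_\ka,g'),g}|\lesssim\eps_1\ka e_\ka\min\Big(\frac\mu{\mu'},\frac{\mu'}\mu\Big)^{1/2}\ls{g}_\mu\ls{g'}_{\mu'} .
\]
\end{lemma}
\begin{proof}
The symbol of $\{\cdot,\cdot\}$ is $-\eta\times\sigma$. By \eqref{eq:sep} and Lemma~\ref{lem:ls}, it suffices to bound $\int\{\chi U_\ka,g'\}g$. This integral is antisymmetric in $g$ and $g'$, so we may assume that $\mu'\le\mu$. By \eqref{eq:key} and \eqref{eq:Upt}, it is at most
\[
C\eps_1\ka e_\ka\sum_\pm\nrm{w(y_\pm)^{1/2}\rd_\pm g'}_{L^2}\nrm{(c_\ka\varrho_\ka)^{1/2}g}_{L^2}.
\]
The first norm is at most $(\mu')^{1/2}\ls{g'}_{\mu'}$, and \eqref{eq:ls} bounds the second.
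\end{proof}

We have no decay estimate for $S^iU$. Instead, we interpolate along the orbits of $S$, on which the weights are essentially constant.

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Put $\theta=i/j\in[\frac1n,1-\frac1n]$ and $\mathcal D=\sum_{l\le n}\nrm{S^lU}_{LE[t_0/2,t_1]}$. Fix input frequencies $\ka,\ka'$ and a test function $g$ of frequency $\mu\lesssim\lambda:=\ka+\ka'$. The commutator of $S$ with a bump is a bump at the same frequency, and $[S,\rd_\pm]=-\rd_\pm$. So, by \eqref{eq:mstruct}, \eqref{eq:sep} and \eqref{eq:key}, it suffices to estimate terms of the form
\begin{equation}\label{eq:tameterm}
\frac{\mu\lambda}{\ka\ka'}\int_{t_0}^{t_1}\!\!\int S^{i'}F\cdot S^{i''}G\cdot g\,dx\,dt,\qquad F=\rd_\pm\chi U_\ka,\quad G=\rd_\mp\chi'U_{\ka'},
\end{equation}
with $i'\le i$ and $i''\le j-i$.

On an interval of fixed length, the Gagliardo--Nirenberg inequality \cite{Ni} states that
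\[
\nrm{\rd_s^{i'}F}_{L^{2/\theta}}\lesssim\nrm F_{L^\infty}^{1-\theta}\nrm F_{H^j}^\theta .
\]
Together with the corresponding bound for $G$, this gives
\begin{equation}\label{eq:GN}
\nrm{\rd_s^{i'}F\,\rd_s^{i''}G}_{L^2}\lesssim\big(\nrm F_{L^\infty}\nrm G_{H^j}\big)^{1-\theta}\big(\nrm G_{L^\infty}\nrm F_{H^j}\big)^\theta .
\end{equation}
Cover $(t_0,t_1]$ by intervals $[t'/2,t']\subset[t_0/2,t_1]$, where $t'=2^{-l}t_1$. Each slab $[t'/2,t']\times\R^2$ is foliated by the curves
\[
s\mapsto(e^{2s}t',e^sx'),\qquad -\tfrac12\log2\le s\le0 .
\]
On these curves $\rd_s=S$ and $dx\,dt\simeq t'\,dx'\,ds$, and all the weights vary by bounded factors. We apply \eqref{eq:GN} on each curve, bound the $L^\infty$ norms by \eqref{eq:Upt}, and then integrate and sum with H\"older's inequality. For $l\le j$,
\[
\nrm{w(y_\pm)^{1/2}S^lF}_{L^2_{t,x}}\lesssim\ka^{1/2}a_\ka^{-1}\mathcal D\le\ka\mathcal D ,
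\]
and similarly for $G$ with $\mp$ and $\ka'$. Setting $\varrho=(c_\ka\varrho_\ka)^{1-\theta}(c_{\ka'}\varrho_{\ka'})^\theta$, we obtain
\[
\nrm{\varrho^{-1/2}S^{i'}F\cdot S^{i''}G}_{L^2_{t,x}}\lesssim\eps_1\ka\ka'e_\ka^{1-\theta}e_{\ka'}^\theta\,\mathcal D .
\]
Both $\ka+\mu$ and $\ka'+\mu$ are comparable to $\lambda$. Hence $\nrm{\varrho^{1/2}g}_{L^2}\lesssim\lambda^{-1/2}\ls g_\mu$ by \eqref{eq:ls}. The terms \eqref{eq:tameterm} therefore contribute at most
\[
C\eps_1\mathcal D\sum_{\ka,\ka'}(e_\ka e_{\ka'})^{1/n}\lambda^{1/2}\sum_{\mu\lesssim\lambda}\mu a_\mu
\]
to the $LE^*$ norm. The sum converges, since $\mu a_\mu=\mu^\delta+\mu$ and $e_\ka^{1/n}=\min(\ka^{\gamma/n},\ka^{-2})$.
\end{proof}

\section{Analysis of the linearized system}\label{sec:energy}
It remains to prove Proposition~\ref{prop:energy}. Since $J$ is short, we may freeze $T=1+t_0$ in all the weights. Let $W(y)=\int_0^yw$, and define
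\[
h_\iota=1-\iota\vartheta\big(W(y_+)+W(y_-)\big),\qquad E_\mu=\sum_{\iota=\pm}\int h_\iota|P_\mu G_\iota|^2\,dx .
\]
By \eqref{eq:w}, we have $h_\iota=1+O(\vartheta)$ and $|\nabla h_\iota|\lesssim T^{-1/2}$. We prove (2) first. In $\frac d{dt}E_\mu$, the right-hand side of the equation is tested against $P_\mu(h_\iota P_\mu G_\iota)$. By Lemma~\ref{lem:ls}, the norm $\ls\cdot_\mu$ of this test function is $O(\ls{G_\mu}_\mu)$.

\step{Step 1: Positive commutator}
Let $g=P_\mu G_\iota$. In the quadratic forms below we may cut off $\omega$ smoothly to $|\xi|\simeq\mu$. Its kernel $K$ then satisfies $\int|z|^2|K(z)|\,dz\lesssim1$. With $D=-i\nabla$, Taylor's formula for $W$ and \eqref{eq:key} give
\[
\brk{i[\omega(D),W(y_\pm)]g,g}=\operatorname{Re}\brk{w(y_\pm)\ell_\pm(D)^2\Lambda^{-1}g,g}+O(\nrm{w'}_{L^\infty}\nrm g_{L^2}^2).
\]
Commuting one factor $\ell_\pm(D)\Lambda^{-1/2}$ with $w(y_\pm)$ produces an error of the same size. The main term becomes $\int w(y_\pm)|\rd_\pm\Lambda^{-1/2}g|^2$. By \eqref{eq:bumpw}, this controls $\mu^{-1}\int w(y_\pm)|\rd_\pm g|^2$ up to $O(T^{-1}\nrm g_{L^2}^2)$. Since $\bL$ acts on $G_\iota$ as $-i\iota\omega(D)$, its contribution to $\frac d{dt}E_\mu$ is at most
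\begin{equation}\label{eq:pos}
-c\vartheta\ls{G_\mu}_\mu^2+C\vartheta T^{-1}\nrm{G_\mu}_{L^2}^2 .
\end{equation}

\step{Step 2: Coefficients of low frequency}
Consider the terms containing $U_\ka$ with $\ka\le2^{-10}\mu$. The frequency $\mu'$ of $G$ is then comparable to $\mu$. In this region the symbols $|\xi|/|\sigma|$ and $(k_\xi+k_\eta)/k_\sigma$ agree with elements of $\cS^0$. So does $(k_\xi+k_\sigma)/k_\eta$ when $\iota_\xi=-\iota_\sigma$. By \eqref{eq:m} and Lemma~\ref{lem:tri}, all the corresponding terms are bounded by
\begin{equation}\label{eq:lh}
C\eps_1\ka e_\ka\sum_{\mu'\simeq\mu}\ls{G_{\mu'}}_{\mu'}\ls{G_\mu}_\mu .
\end{equation}
The only term left is of second order. In the equation for $G_\iota$ it equals $\iota\mathcal AG_\iota$, where
\[
\mathcal A=\tfrac12(\Lambda\mathcal V+\mathcal V\Lambda),\qquad \mathcal V=\{\psi_\ka,\cdot\,\}.
\]
Both $\mathcal V$ and $\mathcal A$ are antisymmetric. The symbol of $[P_\mu,\mathcal A]$ contains the difference of the symbols of $P_\mu$ at $\sigma+\eta$ and at $\sigma$. This difference is $|\eta|/\mu$ times a smooth function of $(\eta/\mu,\sigma/\mu,\hat\eta)$. So Lemma~\ref{lem:tri} applies, and the commutator also obeys \eqref{eq:lh}.

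With $g=P_\mu G_\iota$, it remains to bound
\[
2\operatorname{Re}\brk{\mathcal Ag,h_\iota g}=\brk{[h_\iota,\mathcal A]g,g}.
\]
We may cut off $\Lambda$ to frequencies comparable to $\mu$. The commutator $[h_\iota,\mathcal V]$ is multiplication by a function of size $O(T^{-1/2}|\nabla\psi_\ka|)$. The kernel of $[h_\iota,\Lambda]$ is $O(T^{-1/2}K_\mu)$, where $K_\mu(z)=\mu^2\brk{\mu z}^{-10}$. Hence
\begin{align*}
|\brk{[h_\iota,\mathcal A]g,g}|&\lesssim T^{-1/2}\int|\nabla\psi_\ka|\,(\mu|g|+|\nabla g|)\,(K_\mu*|g|)\,dx\\
&\lesssim\eps_1e_\ka T^{-1/2}(\ka L_\ka)^{1/6}\ls g_\mu^2\lesssim\eps_1\brk\ka e_\ka\ls g_\mu^2 .
\end{align*}
Here we used \eqref{eq:Upt}, \eqref{eq:ls}, and the slow variation of $\varrho_\ka$ at the scale $\mu^{-1}\le\ka^{-1}$. All the bounds in this step are summable in $\ka$.

\step{Step 3: Coefficients of high frequency}
Now let $\ka>2^{-10}\mu$, so that $\mu'\lesssim\ka$. By \eqref{eq:mstruct}, $m$ has the form \eqref{eq:null} in this region. Put $x_\mu=a_\mu\ls{G_\mu}_\mu$. By Lemma~\ref{lem:tri}, each such term contributes at most
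\[
C\eps_1\ka e_\ka\,\frac\mu{\mu'}\min\Big(\frac\mu{\mu'},\frac{\mu'}\mu\Big)^{1/2}\frac{a_\mu}{a_{\mu'}}\;x_\mu x_{\mu'}
\]
to $a_\mu^2\frac d{dt}E_\mu$. The coefficient of $\eps_1x_\mu x_{\mu'}$ is
\[
O\big(\ka e_\ka(\mu/\ka)^{1/2}\big)\quad\text{if }\mu\lesssim\mu'\simeq\ka,\qquad
O\Big(\frac{\ka^{3/2}a_\ka e_\ka}{(\mu')^{1/2}a_{\mu'}}\Big)\quad\text{if }\mu'\ll\mu\simeq\ka .
\]
Both are summable over $\ka,\mu,\mu'$, because $a_\mu=\mu^{\delta-1}+1$.

\step{Step 4: Completion of the proof}
Let $E=\sum_\mu a_\mu^2E_\mu$, so that $E=(1+O(\vartheta))\nrm G_{X^0}^2$. The terms in Steps 2 and 3 sum to $O(\eps_1\sum_\mu x_\mu^2)$. If $C_*$ is large, they are absorbed by \eqref{eq:pos}. For $t\in J$ we obtain
\[
E(t)+c\vartheta\nrm G_{LE[t_0,t]}^2\le E(t_0)+\frac{C\vartheta}T\int_{t_0}^tE
+C\nrm F_{LE^*[J]}\nrm G_{LE[t_0,t]}+C\int_J\nrm{F'}_{X^0}\nrm G_{X^0}.
\]
Since $|J|\le T$, the inequalities of Young and Gr\"onwall give \eqref{eq:energy}.

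Finally, let $G=U$ solve the equation in (1). Split $U=U_{\rm lo}+U_{\rm hi}$ at frequency $2^{-10}\mu$. By the symmetry of $m$,
\[
P_\mu B_m(U,U)=2P_\mu B_m(U_{\rm lo},U)+P_\mu B_m(U_{\rm hi},U_{\rm hi}).
\]
The first term is covered by Step 2. In the second the two input frequencies are comparable, so only the first case of Step 3 occurs. These estimates use only that $a_\mu\simeq a_{2\mu}$, and that $a_\mu/a_\ka\lesssim\ka/\mu$ for $\mu\lesssim\ka$. They therefore hold for $s=0$, and also, uniformly in $K$, for $a_\mu=\mu^{\delta-1}+\min(\mu,K)^N$. The dissipative term contributes at most
\[
-2\nu\nrm{\Delta U_\mu}_{L^2}^2+C\nu\vartheta\mu^4\nrm{U_\mu}_{L^2}^2\le0
\]
to $\frac d{dt}E_\mu$. The choice $s=0$ gives the last assertion of (2), and letting $K\to\infty$ gives (1). \qed

\end{document}
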